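\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\let\ge\geqslant
\let\le\leqslant
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\s{\sigma}
\def\f{\varphi}
\def\n{\mathbf n}
\def\area{\operatorname{area}}
\def\sys{\operatorname{sys}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Pic{\operatorname{Pic}}
\def\ch{\operatorname{ch}}
\def\rk{\operatorname{rk}}
\def\id{\operatorname{id}}
\def\asd{\mathrm{ASD}}

\begin{document}

\title[Determinantal powers of hyperbolic quartics]
{Determinantal Powers of Hyperbolic Quartics and Positive Ulrich Sheaves on Real K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

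\begin{abstract}
There are hyperbolic quartic forms in four variables no power of which is the determinant of a definite linear pencil. Here we find all non-singular hyperbolic quartics that do have such a power. They are singled out by one linear inequality between the periods of the quartic surface, and each of them is the Moore determinant of a definite quaternionic pencil of size four, so that the square always suffices. More generally, we determine which finite real fibered morphisms from a K3 surface to the plane admit a positive Ulrich sheaf.
\end{abstract}

\maketitle
\setlength\epigraphwidth{.6\textwidth}
\epigraph{... I could be bounded in a nutshell, and count myself a king of infinite space ...}
{William Shakespeare, \textit{Hamlet}, Act II, Scene 2}

\section{Introduction}

\subsection{The problem of determinantal powers}
A real form $f$ is \emph{hyperbolic} with respect to a vector $e$ if $f(e)>0$ and the polynomial $t\mapsto f(te-x)$ has only real roots for every real $x$. The basic examples are the determinants of Hermitian (in particular, real symmetric) linear pencils that are positive definite at $e$. We call them \emph{definite determinants}. By a count of parameters, most hyperbolic forms are not of this kind, and so one asks for less: is \emph{some power} of a given hyperbolic form a definite determinant?

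The answer is yes for forms in three variables (J.~W.~Helton and V.~Vinnikov \cite{HV}), for quadrics (T.~Netzer and A.~Thom \cite{NT}), and for cubics in four variables (A.~Buckley and T.~Ko\v sir \cite{BK}). In general it is no, as P.~Br\"and\'en \cite{Br} discovered, and a specialization of his example is a quartic in four variables, see \cite{Ku}. Thus, in four variables, quartics are the first case in which the answer depends on the form.

To our knowledge, the tests available in this case are only necessary conditions: the polymatroid inequalities of \cite{Br} and the sum of squares conditions of \cite{NPT,KPV}. No bound on the exponent was known either, so that it was unclear whether the question can be decided for a given quartic. (The recent progress on the generalized Lax conjecture \cite{KN,Ne} concerns the hyperbolicity cone of a form, and allows extra factors.)

The problem has a geometric version, due to M.~Kummer and E.~Shamovich \cite{KS} and to C.~Hanselka and M.~Kummer \cite{HK}. A real morphism is \emph{real fibered} if the preimage of the real locus is the real locus. The projection of a hyperbolic hypersurface from $e$ is real fibered, and definite determinantal representations of powers correspond to \emph{positive Ulrich sheaves} for this projection (see Section \ref{ulrich}). Hanselka and Kummer construct such sheaves on curves and on some del Pezzo surfaces, and they leave open the next case, that of K3 surfaces, see \cite[Remark 12.13]{HK}. If positivity is dropped, there is no obstruction: Ulrich bundles of rank 2 exist on all non-singular quartics \cite{CKM} and on all polarized K3 surfaces \cite{AFO,Fa}.

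\subsection{Main result}\label{results}
Let $X$ be a real K3 surface, $\s:X\to X$ the complex conjugation, and $\f:X\to P^2$ a finite real fibered morphism. Then the real locus $X_\R$ consists of $k$ spheres, where $2k=\deg\f$. Pick a non-zero real holomorphic 2-form $\Omega$ on $X$ and orient $X_\R$ by it. Let $\pi:X\to Y=X/\s$ be the quotient map. Each $D\in H^2(Y;\Z)$ has a real \emph{period} $p(D)=\int_X\pi^*D\wedge\Omega$, and we put
$$
\area(X)=\int_{X_\R}\Omega,\qquad
\sys(X)=\min\{\,|p(D)|\ :\ D\in H^2(Y;\Z),\ D^2>0\,\}.
$$

The lattice $H^2(Y;\Z)$ has orthogonal bases $\ell_0,\dots,\ell_n$, where $n=k+9$, such that $\ell_0^2=1$, $\ell_i^2=-1$ for $i>0$, and $\pi^*(3\ell_0-\ell_1-\dots-\ell_n)=[X_\R]$. We call such a basis \emph{reduced} if its periods $p_i=p(\ell_i)$ satisfy
$$
p_1\ge\dots\ge p_n>0,\qquad p_0\ge p_1+p_2+p_3.
$$
Reduced bases exist, and can be found by Cremona reduction (Lemma \ref{basis}).

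\begin{theorem}\label{main}
For a finite real fibered morphism $\f:X\to P^2$ from a real K3 surface, the following conditions are equivalent:
\begin{enumerate}
\item $X$ carries a positive Ulrich sheaf;
\item $X$ carries a positive Ulrich bundle of rank $2$ with determinant $\f^*\O(3)$;
\item $\area(X)\le 2\sys(X)$;
\item $p_0\le p_1+\dots+p_n$ for some, or equivalently for any, reduced basis.
\end{enumerate}
Equality holds in {\rm(3)} if and only if it holds in {\rm(4)}, and then $X$ carries a positive Ulrich line bundle.
\end{theorem}

In particular, the answer depends only on the real surface $X$, and not on $\f$.

For quartics we have $k=2$. Recall that the \emph{Moore determinant} of a quaternionic Hermitian matrix is the product of its (real) eigenvalues. Its square is the determinant of the corresponding complex Hermitian matrix, and its fourth power is that of the corresponding real symmetric one.

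\begin{theorem}\label{quartics}
Let $f$ be a quartic form in four variables which is hyperbolic with respect to $e$ and defines a non-singular complex surface $X\subset P^3$. Then the following conditions are equivalent:
\begin{enumerate}
\item some power of $f$ is a definite determinant;
\item $f$ is the Moore determinant of a quaternionic Hermitian $4\times4$ pencil which is positive definite at $e$;
\item $p_0\le p_1+\dots+p_{11}$ in a reduced basis.
\end{enumerate}
If they hold, then $f^2$ is a definite Hermitian determinant and $f^4$ is a definite real symmetric one. If in addition $\Pic X=\Z$, neither exponent can be lowered.
\end{theorem}

Denote by $\mathcal H$ the space of all such quartics with $f(e)=1$, and by $\mathcal D\subset\mathcal H$ the set of those having a definite determinantal power.

\begin{cor}\label{boundary}
The set $\mathcal D$ is semialgebraic and closed in $\mathcal H$. Its boundary in $\mathcal H$ is a non-empty smooth hypersurface, given by $p_0=p_1+\dots+p_{11}$. Every form on this boundary is itself a definite Hermitian determinant, and the Zariski closure of the boundary is the hypersurface of linear determinantal quartics.
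\end{cor}

\subsection{Overview}
The idea is to move the problem to another complex surface. A hyperk\"ahler rotation makes $\s$ holomorphic and turns $Y$ into a rational surface, on which the periods become a polarization $H$. This is S.~Donaldson's trick \cite{Do2}, systematically used for deformation classification in \cite{DIK}. Anti-self-dual connections are not affected by the rotation (cf.~\cite{Ve}; for such connections in the presence of an involution see \cite{Wa}). Our main observation is that under this correspondence the positivity of an Ulrich bundle is exactly the condition for descent to $Y$, while the Ulrich property becomes the vanishing of an Euler characteristic.

We are left with a question about $H$-semistable bundles on $Y$. There, the Riemann--Roch theorem gives one obstruction valid in all ranks. To show that it is the only one in rank 2, we look at the destabilizing subsheaf of a general bundle, following the method of J.-M.~Dr\'ezet and J.~Le Potier \cite{DLP}. Rank 2 bundles with canonical determinant on very general blow-ups of the plane were studied by I.~Coskun and J.~Huizenga \cite{CH}, mainly for positive Euler characteristic and special polarizations.

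Section 2 collects what we need on positive Ulrich sheaves. The passage to $Y$ is made in Section 3. Section 4 solves the problem on $Y$ and completes the proofs, and Section 5 contains some consequences and open questions.

\section{Preliminaries}

\subsection{Notation}
Throughout, $X$ and $\f$ are as in Theorem \ref{main}. We write $S=X_\R$, $\O_X(1)=\f^*\O(1)$ and $h=c_1(\O_X(1))$, so that $\s^*h=-h$.

A real fibered morphism of non-singular varieties is unramified at real points \cite[Theorem 2.19]{KS}. Hence $S\to P^2_\R$ is a covering of degree $h^2$. Since $\Omega$ orients $S$, all components of $S$ are spheres, and $h^2=2k$.

Let $M=\omega_X\otimes\f^*\omega_{P^2}^{-1}$, and let $j$ be the section of $M$ given by the Jacobian of $\f$. It is real and has no zeros on $S$. We identify $M$ with $\O_X(3)$ in such a way that
\begin{equation}\label{jacobian}
j=\f^*(x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1+x_3\,dx_1\wedge dx_2)/\Omega .
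\end{equation}

\subsection{Positive Ulrich sheaves}\label{ulrich}
Let $L$ be a line bundle on $X$ with an antilinear involution $m\mapsto\bar m$ covering $\s$. By an \emph{$L$-valued Hermitian form} on a complex vector bundle $E$ we mean a smooth family of non-degenerate pairings
$$
b_x:E_x\times E_{\s x}\to L_x,\qquad b_{\s x}(v,u)=\overline{b_x(u,v)},
$$
linear in the first argument and antilinear in the second. It gives an isomorphism $\overline{\s^*E}\cong E^\vee\otimes L$, and we call $b$ \emph{holomorphic} if this isomorphism is holomorphic. An $M$-valued form is \emph{positive} if the ordinary Hermitian form $b_x/j(x)$ is positive definite for every $x\in S$. For an $M$-valued form we have
\begin{equation}\label{c1}
c_1(E)-\s^*c_1(E)=3h\rk E,\quad\text{hence}\quad \mu_h(E):=\frac{c_1(E)\cdot h}{\rk E}=\frac32h^2 .
\end{equation}

The bundle $M$ is the relative dualizing sheaf of $\f$. So, by duality for finite morphisms, the formula
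$$
B_y(u,v)=\sum_{x\in\f^{-1}(y)}b_x\bigl(u(x),v(\s x)\bigr)/j(x)
$$
gives a bijection between holomorphic $M$-valued Hermitian forms on $E$ and those holomorphic $\O$-valued Hermitian forms on $\f_*E$ for which the real functions on $X$ act by self-adjoint operators. Over a real point $y$ the sum is orthogonal, so $b$ is positive if and only if $B$ is positive definite over $P^2_\R$.

A \emph{positive Ulrich sheaf} is a non-zero coherent sheaf $E$ on $X$ with $\f_*E\cong V\otimes\O$, equipped with a positive definite Hermitian product on the vector space $V=H^0(E)$ for which the real functions on $X$ are self-adjoint. This is the Hermitian version of the definition in \cite{KS,HK}. For the question of existence it is equivalent to the real symmetric version, by extension and restriction of scalars. Such a sheaf is Cohen--Macaulay, hence locally free. Thus, it is the same as a holomorphic bundle with a positive holomorphic form and trivial direct image.

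The following known fact \cite{KS,HK} is recalled with a proof, since we use the construction later.

\begin{lemma}\label{dictionary}
Let $f(t,x_1,x_2,x_3)$ be as in Theorem \ref{quartics}, with $e=(1,0,0,0)$ and $f(e)=1$, and let $\f$ be the projection from $e$. Then $f^r$ is a definite determinant if and only if $X$ carries a positive Ulrich bundle of rank $r$.
\end{lemma}

\begin{proof}
A definite pencil with determinant $f^r$ is congruent to $t-A(x)$, where $A(x)$ is a Hermitian matrix of linear forms. For real $x$ it is diagonalizable, so $f(A(x),x)=0$ identically. Letting $t$ act as $A(x)$ makes $\C^{4r}\otimes\O$ a $\f_*\O_X$-module, which is a positive Ulrich bundle of rank $r$.

Conversely, multiplication by $t$ is a map $V\otimes\O\to V\otimes\O(1)$, that is, a Hermitian matrix $A(x)$ of linear forms. For real $x\ne0$ its eigenvalues are the four roots of $f(\cdot,x)$, each of multiplicity $r$.
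\end{proof}

\subsection{A numerical criterion and stability}

\begin{lemma}\label{numerical}
A holomorphic bundle $E\ne0$ with a positive holomorphic form is a positive Ulrich bundle if and only if $\chi(E(-1))=0$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency put $W=\f_*E$, and let $\Lambda\subset P^2$ be a real line. If a section $u$ of $W|_\Lambda$ has a zero, then the holomorphic function $B(u,u)$ on $\Lambda$ is zero. By positivity $u$ vanishes on $\Lambda_\R$, so $u=0$. Hence $W|_\Lambda$ has no summand of positive degree. Because of the form $B$, the bundle $W^\vee|_\Lambda$ has the same splitting type. So $W|_\Lambda$ is trivial, and $c_1(W)=0$.

Real lines cover $P^2$, so $W(-m)$ and $W^\vee(-m)$ have no sections for $m>0$. By Serre duality $H^2(W(-1))=H^2(W(-2))=0$, and therefore $h^1(W(-1))=-\chi(E(-1))=0$. Thus $W$ is $0$-regular, hence globally generated. As $c_1(W)=0$, it is trivial.
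\end{proof}

\begin{lemma}\label{stable}
A positive Ulrich bundle of minimal rank is $\mu_h$-stable.
\end{lemma}

\begin{proof}
Let $E'\subset E$ be a non-zero saturated subsheaf with $\mu_h(E')\ge\mu_h(E)$. By Riemann--Roch for $\f$, we have $\deg\f_*E'=(\mu_h(E')-\mu_h(E))\rk E'\ge0$. A saturated subsheaf of $V\otimes\O$ of non-negative degree has constant Pl\"ucker coordinates, so $\f_*E'=V'\otimes\O$ for a subspace $V'\subset V$. With the restricted Hermitian product, $E'$ is a positive Ulrich sheaf. Hence $E'=E$.
\end{proof}

\section{Passage to the Quotient}

\subsection{The rational surface $Y$}\label{rotation}
Let $\omega$ be the Ricci-flat K\"ahler form in the class $h$, given by Yau's theorem. By uniqueness $\s^*\omega=-\omega$, so $\s$ is an isometry. All our conditions are invariant under real rescaling of $\Omega=\alpha+i\beta$, so we may assume that $\alpha^2=\beta^2=\omega^2$. Then $\omega,\alpha,\beta$ form a parallel frame of self-dual forms, and $\s^*\alpha=\alpha$, $\s^*\beta=-\beta$.

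Let $X'$ be the K3 surface with the same metric and with K\"ahler form $\alpha$. On $X'$ the involution $\s$ is holomorphic, and it changes the sign of the holomorphic 2-form $\beta+i\omega$. The components of $S$ are $(-2)$-curves of $X'$, and their complex orientation is the one given by $\Omega$. Therefore $Y=X'/\s$ is a non-singular projective surface with $q=0$, whose canonical class $K$ satisfies
$$
\pi^*K=-[S],\qquad K^2=-k .
$$
The branch curve belongs to $|{-2K}|$, so $Y$ is rational by Castelnuovo's criterion (cf.~\cite{Do2,DIK}). In particular, $H^2(Y;\Z)=\Pic Y$ has signature $(1,k+9)$.

Define $H\in H^2(Y;\R)$ by $\pi^*H=[\alpha]$. Then $H^2>0$, the class $H$ is positive on every curve, and
\begin{equation}\label{periods}
p(D)=2D\cdot H,\qquad \area(X)=p(-K)=-2K\cdot H>0 .
\end{equation}
Since $H^\perp$ is negative definite, only finitely many classes of positive square have period below a given bound in absolute value. So the minimum defining $\sys(X)$ is attained. Condition (3) of Theorem \ref{main} now reads
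\begin{equation}\label{condition}
2\,|D\cdot H|\ge -K\cdot H\quad\text{for all $D\in\Pic Y$ with $D^2>0$.}
\end{equation}
Stability on $Y$ always refers to the slope $\mu_H(F)=c_1(F)\cdot H/\rk F$.

\subsection{An auxiliary line bundle}
To descend to $Y$ we need to trade $M$-valued forms for $\C$-valued ones. This is done by twisting with the following bundle.

\begin{lemma}\label{twist}
There is a smooth complex line bundle $N$ on $X$ which has a positive $M$-valued Hermitian form and satisfies $2c_1(N)=3h-\pi^*K$.
\end{lemma}

\begin{proof}
For $x\in X$, represent $\f(x)$ by a unit vector $z=\xi+i\eta\in\C^3$ with $\xi\perp\eta$ and $|\xi|\ge|\eta|$. The cross product $\nu(x)=\eta\times\xi$ does not depend on the phase of $z$. It vanishes exactly on $S$, and $\nu\circ\s=-\nu$.

Near $S$ the vector $z$ is unique up to sign. As $S$ consists of spheres, we can choose $z$ smoothly in an invariant tubular neighborhood $U$ of $S$. We choose the signs so that $\xi:S\to S^2$ preserves orientation. Then $\xi\circ\s=\xi$ on $U$, and by \eqref{jacobian} the value of $j$ on the vector $\xi$ is positive along $S$. Take a $\s$-invariant function $\psi\ge0$ supported in $U$ and equal to $1$ near $S$, and put
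$$
\n=\frac{\nu+\psi\xi}{|\nu+\psi\xi|}:X\to S^2,\qquad
\hat z=\begin{pmatrix}z_3&z_1-iz_2\\ z_1+iz_2&-z_3\end{pmatrix}\quad(z\in\C^3).
$$
Let $N'_x\subset\C^2$ be the $(+1)$-eigenline of $\widehat{\n(x)}$, and define
$$
b'_x(u,v)=v^*\hat z\,u,\qquad u\in N'_x,\ v\in N'_{\s x}.
$$
This expression is linear in $z$, so it takes values in $\O_X(1)$. It has the Hermitian symmetry, because $\hat z^*=\hat{\bar z}$.

Let us check that $b'$ is non-degenerate. Rotations of $\R^3$ act on the matrices $\hat z$ through conjugation by $SU(2)$, so we may assume that $\xi=(0,0,|\xi|)$ and $\eta=(|\eta|,0,0)$. Then
$$
\n(x)=(0,-\sin\theta,\cos\theta),\qquad \n(\s x)=(0,\sin\theta,\cos\theta)
$$
for some $\theta\in[0,\frac\pi2]$, and $\theta=0$ exactly on $S$. The two eigenlines are spanned by $u=(\cos\frac\theta2,-i\sin\frac\theta2)$ and $v=(\cos\frac\theta2,i\sin\frac\theta2)$, and
$$
v^*\hat z\,u=|\xi|+|\eta|\sin\theta>0 .
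$$
So $b'$ is non-degenerate, and along $S$ the value of $b'(u,u)$ on the vector $\xi$ is positive. As in \eqref{c1}, we get $c_1(N')-\s^*c_1(N')=h$.

Next, $\det(u,v)$ is a section of $(N'\otimes\s^*N')^{-1}$. It vanishes exactly where $\n(x)=\n(\s x)$, that is, on $S$. Near $S$ we have $\n(x)-\n(\s x)=2\nu/|\nu+\xi|$, and $\f$ is a local diffeomorphism there, so the section is transversal to zero. The map $(\xi,\eta)$ identifies a neighborhood of each sphere with one and the same model, namely the double cover of a neighborhood of $P^2_\R$ in $P^2$. This identification respects the section, the orientation of $X$, and the orientation of $S$. Hence all the spheres occur with the same sign, and $c_1(N')+\s^*c_1(N')=\pm[S]$. Consequently $2c_1(N')=h\pm[S]$.

The bundle $\O_X(1)$ has the $\O_X(2)$-valued form $(w,w')\mapsto w\,\overline{w'}$. Multiplying $b'$ by it, we get a positive $M$-valued form on $N'(1)$, and $2c_1(N'(1))=3h\pm[S]$. If the sign is plus, we take $N=N'(1)$. Otherwise we tensor in addition with $\pi^*\O_Y(-K)$. This bundle has first Chern class $[S]$, and a metric pulled back from $Y$ provides it with a $\C$-valued Hermitian form which is positive on $S$.
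\end{proof}

In what follows, ``curvature'' of a unitary connection means $\frac i{2\pi}F_\nabla$, and $\asd$ stands for an unspecified anti-self-dual form. We give $M$ a metric with curvature $3\omega$. It is unique up to a constant, hence invariant under conjugation. Given a metric and a connection on $E$, we call a form on $E$ \emph{unitary}, or \emph{parallel}, if the isomorphism $\overline{\s^*E}\cong E^\vee\otimes M$ has this property.

Rescaling any metric on $N$ by a suitable invariant function, we make the form $b_N$ of Lemma \ref{twist} unitary. It then defines an affine involution on the space of unitary connections on $N$, whose fixed points are the connections for which $b_N$ is parallel. Since $\s$ is an isometry, this involution preserves the non-empty affine subspace of connections with harmonic curvature, and so it has a fixed point there. We equip $N$ with such a connection. The harmonic representative of $\pi^*K$ is $\s$-invariant, so its self-dual part is a multiple of $\alpha$. Therefore the curvature of $N$ is
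\begin{equation}\label{curvature}
\tfrac32\,\omega-\lambda\alpha+\asd,\qquad\text{where }\lambda=\frac{K\cdot H}{2H^2}.
\end{equation}

\subsection{Transfer of bundles}
We use the Kobayashi--Hitchin correspondence in the following form. Let $\kappa$ be the K\"ahler form of a compact K\"ahler surface. A unitary connection is the Chern connection of a Hermite--Einstein holomorphic bundle if and only if its curvature is $c\kappa\cdot\id+\asd$ for a constant $c$. The bundle is then semistable of slope $c\int\kappa^2$. Conversely, a stable bundle has a Hermite--Einstein metric, unique up to a constant factor \cite{Do1,UY}. If a finite group of holomorphic isometries acts on a bundle, and the strict slope inequality holds for all \emph{invariant} saturated subsheaves of intermediate rank, then there is an invariant Hermite--Einstein metric \cite[Theorem 1]{Si}.

\begin{proposition}\label{transfer}\leavevmode
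\begin{enumerate}
\item If $X$ carries a positive Ulrich sheaf, then $Y$ carries a non-zero semistable bundle $F$ with $\mu_H(F)=\frac12K\cdot H$ and $\chi(F)=0$.
\item If $F$ is a stable bundle of rank $r$ on $Y$ with $\mu_H(F)=\frac12K\cdot H$ and $\chi(F)=0$, then $X$ carries a positive Ulrich bundle $E$ of rank $r$ with
$$2c_1(E)=3rh+\pi^*(2c_1(F)-rK).$$
\end{enumerate}
\end{proposition}

\begin{proof}
First we compare Euler characteristics. Suppose that $E$ is holomorphic on $X$, that $F$ is holomorphic of rank $r$ on $Y$, and that $E\cong\pi^*F\otimes N$ as smooth bundles. Let $\gamma\in\mathbb Q$ be the integral over $Y$ of $\ch(F)e^{-K/2}$. The class $h$ is orthogonal to $\pi^*H^2(Y)$, so the Riemann--Roch theorem gives
$$
\chi(E(-1))=2\gamma+r\Bigl(\frac{h^2}8+2\Bigr),\qquad
\chi(F)=\gamma+r\Bigl(1-\frac{K^2}8\Bigr).
$$
Since $h^2=2k=-2K^2$, we obtain
\begin{equation}\label{euler}
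\chi(E(-1))=2\chi(F).
\end{equation}

(1) By Lemma \ref{stable} there is a stable positive Ulrich bundle $(E,b)$. Give it a Hermite--Einstein metric. By \eqref{c1} its curvature is $\frac32\omega\cdot\id+\asd$. The induced metrics on the isomorphic stable bundles $\overline{\s^*E}$ and $E^\vee\otimes M$ are both Hermite--Einstein, hence proportional. After rescaling the metric of $E$ they coincide. Then $b$ is unitary and, being holomorphic, parallel.

By \eqref{curvature}, the bundle $G=E\otimes N^{-1}$ has curvature $\lambda\alpha\cdot\id+\asd$. So it is a semistable holomorphic bundle on $X'$, of slope $\lambda\int\alpha^2=K\cdot H$.

The quotient $b/b_N$ is a parallel unitary $\C$-valued Hermitian form on $G$. Write it as $\langle u,\tau v\rangle$, where $\langle\,,\rangle$ is the metric. Then $\tau:G_{\s x}\to G_x$ is linear, unitary and parallel, and the Hermitian symmetry says that $\tau^2=\id$. Thus $\tau$ is a holomorphic lift of $\s$ to $G$. Over a point of $S$ it is an involution and, by positivity of $b$ and $b_N$, a positive definite operator. Hence $\tau=\id$ over $S$.

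By averaging, $G$ has invariant holomorphic frames near the points of $S$. So $G=\pi^*F$ for a holomorphic bundle $F$ on $Y$. Pull-back doubles slopes, hence $F$ is semistable of slope $\frac12K\cdot H$. Finally, $\chi(F)=0$ by \eqref{euler}.

(2) Put $G=\pi^*F$, with its natural lift $\tau$ of $\s$. An invariant saturated subsheaf $G'\subset G$ is a subbundle outside a finite set, and $\tau$ is trivial on its fibers along $S$. So, outside a finite set, $G'$ is the pull-back of a subsheaf of $F$. Since $F$ is stable, $G$ has an invariant Hermite--Einstein metric on $X'$. Its curvature is $\lambda\alpha\cdot\id+\asd$.

The bundle $E=G\otimes N$ has curvature $\frac32\omega\cdot\id+\asd$, which is of type $(1,1)$ on $X$. So $E$ is holomorphic on $X$. The product of $\langle u,\tau v\rangle$ and $b_N$ is a positive $M$-valued form on $E$. It is parallel, hence holomorphic. By \eqref{euler} and Lemma \ref{numerical}, $E$ is a positive Ulrich bundle. The value of $c_1(E)$ follows from Lemma \ref{twist}.
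\end{proof}

\section{Bundles on the Quotient and Proofs of the Main Results}

\subsection{The obstruction}
If a semistable bundle $F$ on $Y$ has slope strictly between $K\cdot H$ and $0$, then $\Hom(\O,F)=\Hom(F,\O(K))=0$. By Serre duality,
\begin{equation}\label{vanishing}
K\cdot H<\mu_H(F)<0\quad\text{implies}\quad\chi(F)\le0 .
\end{equation}

\begin{proposition}\label{obstruction}
If $Y$ carries a non-zero semistable bundle $F$ with $\mu_H(F)=\frac12K\cdot H$ and $\chi(F)=0$, then \eqref{condition} holds.
\end{proposition}

\begin{proof}
Let $r=\rk F$. The bundle $F'=F\oplus F^\vee(K)$ is semistable of the same slope as $F$. It has rank $2r$, first Chern class $rK$, and $\chi(F')=0$ by Serre duality. So, for every $D\in\Pic Y$,
$$
\chi(F'(D))=rK\cdot D+r(D^2-K\cdot D)=rD^2 .
$$
If $2|D\cdot H|<-K\cdot H$, then \eqref{vanishing} applies to $F'(D)$ and gives $D^2\le0$.
\end{proof}

\subsection{Existence in rank two}\label{ranktwo}
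As $K^2<0$, the surface $Y$ has a birational morphism onto a Hirzebruch surface. Denote by $R$ the class of a fiber of the resulting map $Y\to P^1$. It is nef, $R^2=0$, and $K\cdot R=-2$.

\begin{proposition}\label{existence}
If \eqref{condition} holds, then $Y$ carries a semistable bundle $F$ of rank $2$ with $c_1(F)=K$ and $\chi(F)=0$.
\end{proposition}

\begin{proof}
Consider the rank 2 bundles with $c_1=K$ and $\chi=0$ whose restriction to a general fiber is $\O(-1)\oplus\O(-1)$. These conditions are open in families. They are satisfied by $\O(-\Sigma)\oplus\O(K+\Sigma)$, where $\Sigma$ is the pull-back of a section of the Hirzebruch surface.

For each such bundle $F$, the bundle $F^\vee\otimes F(K)$ is a sum of negative line bundles on a general fiber, so $\Ext^2(F,F)=0$. Hence a suitable open subset $T$ of a Quot scheme is a non-empty smooth irreducible variety parametrizing such bundles $F_t$, and the Kodaira--Spencer maps $T_tT\to\Ext^1(F_t,F_t)$ are surjective.

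Assume that no $F_t$ is semistable. Then each $F=F_t$ fits into an exact sequence
$$
0\to F_1\to F\to F_2\to0,\qquad F_1=\O(D),\quad D\cdot H>\tfrac12K\cdot H,
$$
where $F_2$ is torsion free of rank 1. Such quotients form an open subset of the relative Quot scheme over $T$, which has countably many irreducible components. So one of these components dominates $T$. By generic smoothness there is a point of it at which every tangent vector to $T$ lifts to the relative Quot scheme. We take the sequence corresponding to this point. By \cite[Proposition 2.2.7]{HL}, the obstruction to lifting a tangent vector is the image of its Kodaira--Spencer class under
\begin{equation}\label{composite}
\Ext^1(F,F)\to\Ext^1(F_1,F)\to\Ext^1(F_1,F_2).
\end{equation}
Thus the composite \eqref{composite} is zero.

On the other hand, it is surjective. The cokernel of the second arrow embeds in $\Ext^2(F_1,F_1)=H^2(\O_Y)=0$. The cokernel of the first one embeds in $\Ext^2(F_2,F)$, which is dual to $\Hom(F,F_2(K))$. This group vanishes, because $\Hom(F_1,F_2(K))$ and $\Hom(F_2,F_2(K))$ do: the classes $2K-2D$ and $K$ are negative on $H$, hence not effective.

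So $\Ext^1(F_1,F_2)=0$. It follows that
$$
0\le\chi(F_1,F_2)=\chi(F(-D))-\chi(\O_Y)=D^2-1 .
$$
Restricting $F_1\subset F$ to a general fiber we get $D\cdot R\le-1$. Since $D^2>0$, the class $D$ lies in the negative half of the cone of positive squares, and so $D\cdot H<0$. Thus $\frac12K\cdot H<D\cdot H<0$, which contradicts \eqref{condition}.
\end{proof}

\subsection{Reduction to one inequality}
Given an orthogonal basis $\ell_0,\dots,\ell_n$ as in Section \ref{results}, put
$$
r_0=\ell_0-\ell_1-\ell_2-\ell_3,\qquad r_i=\ell_i-\ell_{i+1}\ \ (0<i<n),\qquad r_n=\ell_n .
$$
These vectors are the simple roots of a group generated by reflections of $\Pic Y$. The reflections in $r_0,\dots,r_{n-1}$ fix $K=-3\ell_0+\ell_1+\dots+\ell_n$. The next two lemmas are instances of the classical reduction to a fundamental chamber.

\begin{lemma}\label{basis}
Reduced bases exist.
\end{lemma}

\begin{proof}
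The Hirzebruch surface of Section \ref{ranktwo} is blown up at least once. So the usual construction gives an orthogonal basis with $K=-3\ell_0+\ell_1+\dots+\ell_n$ and $R=\ell_0-\ell_1$. In this basis $R\cdot r_i\ge0$ for all $i$, and $p_0>0$.

Permute the vectors so that $p_1\ge\dots\ge p_n$. If $p_0<p_1+p_2+p_3$, reflect the basis in $r_0$, and repeat. Each reflection lowers $p_0$ and keeps it positive, so by the finiteness noted in Section \ref{rotation} the process stops.

It remains to see that $p_n>0$. The last vector $\ell$ of the final basis is the image of the initial root $r_n$ under a product of reflections in the initial roots $r_0,\dots,r_{n-1}$. So it is a root containing $r_n$ with coefficient 1, hence a non-negative combination of the initial simple roots. Thus $\ell\cdot R\ge0$, and $K-\ell$ is not effective. Since $\ell^2=K\cdot\ell=-1$, we have $\chi(\O(\ell))=1$. Therefore $\ell$ is effective, and $p(\ell)>0$.
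\end{proof}

\begin{lemma}\label{systole}
In any reduced basis, $\min(p_0,\area(X))\le\sys(X)\le p_0$.
\end{lemma}

\begin{proof}
The second inequality is obvious. For the first one, let $D=c_0\ell_0-\sum_{i>0}c_i\ell_i$ satisfy $D^2>0$ and $p(D)>0$, so that $c_0>0$. Changing signs of $c_1,\dots,c_n$ and permuting them, we get $c_1\ge\dots\ge c_n\ge0$ without increasing $p(D)$. If $c_0<c_1+c_2+c_3$, the reflection in $r_0$ lowers $c_0$ and does not increase $p(D)$. So we may assume in addition that $c_0\ge c_1+c_2+c_3$.

Then $D$ is a combination, with non-negative integer coefficients, of
$$
\ell_0-\ell_1,\qquad \ell_0,\qquad 2\ell_0-\ell_1-\ell_2,\qquad 3\ell_0-\ell_1-\dots-\ell_i\quad(3\le i\le n).
$$
The first class has positive period, the next two have periods at least $p_0$, and the others have periods at least $p(-K)=\area(X)$. As $D^2>0$, the class $D$ is not a multiple of the first one.
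\end{proof}

\subsection{Proof of Theorem \ref{main}}
The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) follows from Propositions \ref{transfer}(1) and \ref{obstruction}.

To prove (3)$\Rightarrow$(2), take $F$ from Proposition \ref{existence}. If $F$ is stable, Proposition \ref{transfer}(2) gives a positive Ulrich bundle of rank 2 with $c_1=3h$. Otherwise there is an exact sequence
$$
0\to\O(D)\to F\to I_Z(K-D)\to0,\qquad D\cdot H=\tfrac12K\cdot H,
$$
with $Z$ a finite subscheme. By Serre duality, $0=\chi(F)=2\chi(\O(D))-\operatorname{length}Z$, while $\chi(\O(D))\le0$ by \eqref{vanishing}. Hence $\chi(\O(D))=\chi(\O(K-D))=0$. Proposition \ref{transfer}(2) turns these two line bundles into positive Ulrich line bundles, whose direct sum has $c_1=3h$. In both cases the determinant is $\O_X(3)$, since a line bundle on $X$ is determined by its Chern class.

By Lemma \ref{systole}, the differences $2\sys(X)-\area(X)$ and $2p_0-\area(X)$ are simultaneously positive, zero, or negative. By \eqref{periods}, the second one equals $p_1+\dots+p_n-p_0$. This proves that (3) and (4) are equivalent, including the case of equality. In that case $\O(-\ell_0)$ has slope $\frac12K\cdot H$ and Euler characteristic $0$, so it gives a positive Ulrich line bundle. \qed

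\subsection{Proof of Theorem \ref{quartics}}
We normalize $f$ as in Lemma \ref{dictionary}. That lemma and Theorem \ref{main} show that (1) and (3) are equivalent, and (2) obviously implies (1).

Assume (1), and let $(E,b)$ be a positive Ulrich bundle of rank 2 with an isomorphism $\varepsilon:\bigwedge^2E\to M$. The line bundle $\bigwedge^2E$ has two holomorphic $M^2$-valued Hermitian forms, $\det b$ and $\varepsilon(w)\overline{\varepsilon(w')}$. Their ratio is a positive constant, and we rescale $\varepsilon$ to make it $1$. Define antilinear maps $q:E_{\s x}\to E_x$ by
$$
b_x(u,v)=\varepsilon(u\wedge qv).
$$
They send holomorphic sections to holomorphic sections, and so $q$ acts on $V=H^0(E)$.

At a point $x\in S$ we can choose a basis $u_1,u_2$ of $E_x$ which is orthonormal for $b/j$ and satisfies $\varepsilon(u_1\wedge u_2)=j(x)$. Then $qu_1=u_2$ and $qu_2=-u_1$. For every real point $y$ of $P^2$, evaluation identifies $V$ with the orthogonal sum of the four planes $E_x$, $x\in\f^{-1}(y)$. Hence $q$ is antiunitary on $V$ and $q^2=-1$, which makes $V$ a quaternionic Hermitian space of dimension 4.

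The operator $A(y)$ of Lemma \ref{dictionary} acts on these four planes as multiplication by the four real roots of $f(\cdot,y)$. So it commutes with $q$, and the Moore determinant of $t-A(y)$ is $f(t,y)$. This proves (2), and with it the statements on $f^2$ and $f^4$.

Finally, let $\Pic X=\Z$, so that $\Pic X$ is generated by $h$. By \eqref{c1}, a positive Ulrich bundle of rank $r$ has $c_1=\frac{3r}2h$, so $r$ is even. If $f^2$ were a definite real symmetric determinant, the corresponding Ulrich bundle of rank 2 would have a non-degenerate symmetric bilinear form with values in $M$. Its isotropic lines would form an unramified double cover of $X$, which is trivial. The bundle would then split into two Ulrich line bundles, each of degree $6$. This is impossible, as $h^2=4$. \qed

\subsection{Proof of Corollary \ref{boundary}}
The Moore determinants of the pencils $t-A(x)$ form a semialgebraic set. It is closed, because the coefficients of the determinant control the trace of $A(x)^2$. By Theorem \ref{quartics}, its intersection with $\mathcal H$ is $\mathcal D$.

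The function $\area/\sys$ is continuous on $\mathcal H$, so the boundary of $\mathcal D$ lies in the set where $p_0=p_1+\dots+p_{11}$. At a point of this set $p_0>p_1+p_2+p_3$, so a reduced basis stays reduced for all nearby forms, up to a permutation of $\ell_1,\dots,\ell_{11}$. By the local Torelli theorem, the period map of quartics is a submersion. On real quartics, therefore, the map $f\mapsto(p_0:\dots:p_{11})$ is a submersion too. Thus the set in question is a smooth hypersurface, and it coincides with the boundary. By Theorem \ref{main} and Lemma \ref{dictionary}, it consists of definite Hermitian determinants.

By a theorem of Nuij \cite{Nu}, the hyperbolic forms with $f(e)=1$ and without real singular points form an open connected set, dense among all hyperbolic forms with $f(e)=1$. Forms with a non-real singular point have codimension 2 in it. So $\mathcal H$ is connected and dense as well. We have $\mathcal D\ne\varnothing$, since Hermitian pencils are Zariski dense among all pencils and a general determinantal quartic is non-singular. We have $\mathcal D\ne\mathcal H$, since otherwise every hyperbolic quartic in four variables would be a Moore determinant, contrary to \cite{Br,Ku}. Hence the boundary is not empty.

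The determinantal quartics form an irreducible variety, which is a proper subvariety by the Noether--Lefschetz theorem. It contains the boundary, which is a real hypersurface, and so it is the Zariski closure of the latter. \qed

\section{Concluding Remarks}

\subsection{Surfaces of small area}
If $D^2\ge1$, the Hodge index theorem gives $p(D)^2\ge4H^2=\int_X\Omega\wedge\overline\Omega$. So Theorem \ref{main} yields a sufficient condition in which the lattice does not appear: $X$ carries a positive Ulrich bundle whenever
$$
\Bigl(\int_{X_\R}\Omega\Bigr)^2\le4\int_X\Omega\wedge\overline\Omega .
$$

\subsection{Double planes}
For $k=1$ the surface $X$ is given by $w^2=g(x)$, where $g$ is a positive ternary sextic. By \cite{HK}, it carries a positive Ulrich sheaf if and only if $g$ is a sum of squares. A positive Ulrich line bundle corresponds to a traceless Hermitian $2\times2$ matrix of cubics, that is, to a sum of three squares. The equality case of Theorem \ref{main} therefore agrees with the description of the boundary of the cone of sums of squares in \cite{BHORS}. Corollary \ref{boundary} is a counterpart of that description for hyperbolic quartics.

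\subsection{Singular quartics and cubic fourfolds}
Our proof relies on the Ricci-flat metric, and it does not cover singular quartics. The two statements that we have for them are weaker: a limit of forms from $\mathcal D$ is a Moore determinant, and every Moore determinant of a definite $4\times4$ pencil in four variables is such a limit. (The second holds because pencils with non-singular determinant are dense.) \emph{Is every singular quartic in four variables with a definite determinantal power a Moore determinant?}

There are also hyperbolic cubics in six variables without a definite determinantal power \cite{BKSSS}. Cubic fourfolds have periods of K3 type, and it is natural to ask \emph{whether the existence of such a power is again governed by linear inequalities between periods, with a bounded exponent}. The rotation used above has no evident analogue in that case.

\end{document}
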